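\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{natbib}
\usepackage{tikz}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dv}{\Delta v}

\title{Purchase history and product lines: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doval and Skreta characterize the product line of a firm whose sales are observed by a price-setting downstream firm. We give a short, elementary proof of their characterization. For all parameter values, their relaxed program is solved by pooling one interval of consumer types, centered at the belief that makes the downstream firm indifferent. One concave function determines the width of the interval, and one application of Jensen's inequality proves optimality. Evaluating the same function at two points yields their three regime thresholds and an exact condition for incentive compatibility.
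\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{quote}\small
\textit{``[\dots] it hits the poor, not because it wants to hurt them, but to frighten the rich.''}

\hfill Jules Dupuit, on a railway's third-class carriages
\end{quote}

Dupuit's railway distorts its product line to influence what passengers choose. \citet{ds}, henceforth DS, study a second motive: to influence what others learn from that choice. In their model, an upstream firm sells quality as in \citet{mr}. A downstream firm sees the purchase and then prices a second good. The upstream firm responds by withdrawing some products, so that purchases say less about the buyer.

The main result of DS, their Propositions 3 and 4 with Corollaries 1 and 3, describes which products are withdrawn. The propositions solve a relaxed program, and the corollaries say when its solution is an optimal mechanism. The proof goes regime by regime. It constructs four dual price functions, locates the roots of three quadratics, refers one regime to a separate data design problem, and checks incentive compatibility in three further cases. In this article, we replace these steps with a single argument.

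\paragraph{Preview of results:} Let $\mu$ be the posterior mean at which the downstream firm is indifferent between its two prices, and let $\Pi$ be upstream virtual surplus as a function of the posterior mean. The gain from pooling the two types at distance $t$ from $\mu$ is
\[
D(t)=2\Pi(\mu)-\Pi(\mu-t)-\Pi(\mu+t).
\]
Because $\Pi$ is convex on each side of $\mu$, the gain is concave in $t$. Proposition~\ref{prop:pool} shows that the firm should pool such pairs until the gain vanishes or it runs out of types. The proof subtracts a line from $\Pi$ and observes that the positive part of the difference is convex.

The rest is substitution. The three thresholds of DS give the sign of $D$ at the widest feasible pool (Propositions~\ref{prop:premium} and~\ref{prop:mass}). When the downstream price rises at the top of the pool, incentive compatibility is decided by the sign of $D$ at one other point (Corollary~\ref{cor:implement}). This condition is necessary as well as sufficient.

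\paragraph{Scope:} We cover every parameter value and every mechanism, random or not, that DS allow in this result. Their statements contain two misprints, which Remark~\ref{rem:misprints} corrects in line with their proofs. Like DS, we do not solve the full problem when the relaxed solution violates incentive compatibility. Our proofs use no result of theirs, no revelation principle for limited commitment, and no duality theorem.

\paragraph{Related literature:} The closest work is the proof in DS, which is the only earlier one we know. The model, the reduction to posterior means, the optimal allocations, and the equation for the endpoints of an interior pool are theirs. The elimination of transfers is the standard argument of \citet{mr} and \citet{myerson}.

Bounding a persuasion payoff by a convex majorant is the elementary direction of the duality in \citet{dm}; see also \citet{kolotilin}, who uses duality to study signals that reveal one interval and pool the remaining states. DS use this method, together with \citet{arieli} in one regime, and their four price functions are instances of the majorant implicit in our proof. In a different application, \citet{sw} use such bounds to derive an interior pool around a threshold under a uniform prior. Our contribution is the observation that convexity on each side of $\mu$ delivers the pool and its majorant at once, and that all the parameter restrictions can be read from one concave function.

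\paragraph{Organization:} Section~\ref{sec:model} sets out the model. Section~\ref{sec:design} derives the relaxed program and states the results, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the proofs.

\section{Model}\label{sec:model}

A consumer privately knows her type $\theta$, which is uniform on $[0,1]$. In period 1, she buys quality $q\in[0,Q]$ from the upstream firm, pays $x\geq0$, and obtains $\theta q-x$. Production costs $cq^2/2$, with $c>0$. As is implicit in DS, $Q\geq1/c$. In period 2, she learns her value for an indivisible good, which the downstream firm supplies at no cost. This value is $v_H$ with probability $\theta$ and $v_L\in(0,v_H)$ otherwise. There is no discounting, and the upstream firm receives a share $\gamma\in[0,1]$ of downstream revenue. We write $y^+=\max\{y,0\}$ and\footnote{DS write $\overline\mu$ for $\mu$ and $\tilde c$ for $k$.}
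\[
\mu=v_L/v_H,\qquad k=cv_H,\qquad \dv=v_H-v_L=(1-\mu)v_H.
\]

\paragraph{Mechanisms:} A mechanism takes a private report $\theta'$ and draws a public \emph{record} $S$ from a transition probability $\beta(\cdot\mid\theta')$ on an arbitrary measurable space. The quality $q$ and the payment $x$ are measurable functions of the record. Expectations are taken under truthful reporting, and $m=\E[\theta\mid S]$ is the posterior mean.

\paragraph{Downstream pricing:} After seeing $S$, the downstream firm posts the price $v_L$ with probability $a=a(S)$, and $v_H$ otherwise. These prices earn $v_L$ and $mv_H$, so a best response satisfies
\begin{equation}\label{eq:br}\tag{BR}
a=1\ \text{ if }m<\mu,\qquad a=0\ \text{ if }m>\mu.
\end{equation}
Following DS, we call the market \emph{premium} if $\mu\leq1/2$ and \emph{mass} if $\mu\geq1/2$. At $\mu=1/2$, the results hold under either label.

\paragraph{The upstream problem:} The consumer gains $\dv$ in period 2 exactly when her value is high and the price is low. Her total payoff therefore depends on $q$ and $a$ through the \emph{effective quality} $z=q+a\dv$. Type $\theta$ who reports $\theta'$ obtains
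\[
W(\theta',\theta)=\int\big(\theta z(s)-x(s)\big)\,\beta(ds\mid\theta').
\]
Let $U(\theta)=W(\theta,\theta)$. A consumer who stays out faces the price $v_H$ and obtains zero. The upstream firm solves
\begin{equation}\label{eq:opt}\tag{OPT}
\begin{aligned}
\max_{\beta,q,x,a}\quad&\E\big[x-cq^2/2+\gamma\big(av_L+(1-a)\theta v_H\big)\big]\\
\text{s.t.}\quad&\text{\eqref{eq:br} and }U(\theta)\geq\max\{0,W(\theta',\theta)\}\text{ for all }\theta,\theta'.
\end{aligned}
\end{equation}
Program L-OPT of DS is the special case in which the record is the posterior belief itself. In our solution, distinct records induce distinct posteriors, so the solution belongs to their class after relabeling.

\section{Product lines under limited commitment}\label{sec:design}

We first reduce the relaxed program to a choice of record. We then solve it and specialize the solution to the two markets.

\subsection{The relaxed program}

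Let $Z(\theta)=\int z(s)\,\beta(ds\mid\theta)$, and define the virtual surplus
\[
V=\E\big[(2\theta-1)z-cq^2/2+\gamma\big(av_L+(1-a)\theta v_H\big)\big].
\]

\begin{lemma}[Transfers]\label{lem:transfers}
Every mechanism feasible in \eqref{eq:opt} has nondecreasing $Z$ and profit at most $V$. Conversely, suppose that the record is a function of the report, \eqref{eq:br} holds, and $Z$ is nondecreasing. Then the payments $x=\theta Z(\theta)-\int_0^\theta Z(y)\,dy$ give a feasible mechanism with profit $V$.
\end{lemma}

The \emph{relaxed program}, here as in DS, is to maximize $V$ over $(\beta,q,a)$ subject only to \eqref{eq:br}. Given the record, the integrand of $V$ is affine in $\theta$. Conditioning on $S$ gives
\[
V=\E\big[(2m-1)q-cq^2/2+v_H\big(\gamma m+a\,b(m)\big)\big],
\]
where
\[
b(y)=(1-\mu)(2y-1)+\gamma(\mu-y)
\]
measures the upstream benefit of a low downstream price. The best quality is thus $q=(2m-1)^+/c$. It contributes $v_H\phi(m)$, where
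\[
\phi(y)=\frac{[(2y-1)^+]^2}{2k}.
\]
Constraint \eqref{eq:br} fixes $a$ unless $m=\mu$. Since $b(\mu)=(1-\mu)(2\mu-1)$, the best way to break that tie is $a=0$ in a premium market and $a=1$ in a mass market. With these choices, $V=v_H\E[\Pi(m)]$, where for $y\in\mathbb R$,
\begin{equation}\label{eq:Pi}
\Pi(y)=\phi(y)+\gamma y+
\begin{cases}
b(y)&\text{if }y<\mu,\\
b(\mu)^+&\text{if }y=\mu,\\
0&\text{if }y>\mu.
\end{cases}
\end{equation}
It remains to choose the record to maximize $\E[\Pi(m)]$.

\subsection{Product line design as the choice of one pool}

The function $\Pi$ is convex on each of the closed intervals $[0,\mu]$ and $[\mu,1]$. Indeed, $\phi$ is convex, $b$ is affine, and raising a convex function at an endpoint of its domain preserves convexity. For $t>0$, the pooling gain $2\Pi(\mu)-\Pi(\mu-t)-\Pi(\mu+t)$ equals
\begin{equation}\label{eq:D}
D(t)=2b(\mu)^+-b(\mu-t)+2\phi(\mu)-\phi(\mu-t)-\phi(\mu+t).
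\end{equation}
This formula defines a continuous concave function on $[0,\infty)$ with $D(0)=|b(\mu)|\geq0$. Put
\[
R=\min\{\mu,1-\mu\},\qquad r=\max\{t\in[0,R]:D(t)\geq0\},
\]
and call $[m_*,m^*]=[\mu-r,\mu+r]$ the \emph{pool}. If $D(R)\geq0$, then $r=R$. By continuity and concavity,
\begin{equation}\label{eq:interior}
D(R)<0\quad\Longrightarrow\quad r<R,\quad D(r)=0,\quad\{t\geq0:D(t)\geq0\}=[0,r].
\end{equation}

\begin{proposition}[One pool]\label{prop:pool}
For all $\mu\in(0,1)$, $\gamma\in[0,1]$ and $k>0$, the following solves the relaxed program.
\begin{enumerate}
\item \textbf{Record:} Types in the pool share one record, and all other types are revealed.
\item \textbf{Quality:} Types in the pool receive $(2\mu-1)^+/c$, and any other type $\theta$ receives $(2\theta-1)^+/c$.
\item \textbf{Downstream price:} Types below the pool face $v_L$ and types above it face $v_H$. The pool faces $v_H$ in a premium market and $v_L$ in a mass market.
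\end{enumerate}
\end{proposition}

Figure~\ref{fig:h} shows the idea of the proof. After we subtract a suitable line, $\Pi$ becomes a function $h$ that is zero at $\mu$, nonpositive on the pool, and nonnegative elsewhere. Our record then earns $\E[h^+(\theta)]$. No record earns more, because $h^+$ is convex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=10cm,y=11cm]
\draw[->] (0,0)--(1.06,0) node[right]{$y$};
\draw[red!30,line width=4pt] (0,0.1966)--(0.5,0.0239);
\draw[red!30,line width=4pt,domain=0.5:0.5955] plot (\x,{(\x-0.5955)*(\x-0.75)});
\draw[red!30,line width=4pt] (0.5955,0)--(0.9045,0);
\draw[red!30,line width=4pt,domain=0.9045:1] plot (\x,{(\x-0.5955)*(\x-0.75)-(1-\x)/2});
\draw[thick] (0,0.1966)--(0.5,0.0239);
\draw[thick,domain=0.5:0.75] plot (\x,{(\x-0.5955)*(\x-0.75)});
\draw[thick,domain=0.75:1] plot (\x,{(\x-0.5955)*(\x-0.75)-(1-\x)/2});
\draw[dotted] (0.75,0)--(0.75,-0.125);
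\fill (0.75,0) circle (2pt);
\draw[fill=white] (0.75,-0.125) circle (2pt);
\node[below] at (0,0){$0$};
\node[below] at (1,0){$1$};
\node[above] at (0.605,0.008){$m_*$};
\node[above] at (0.75,0.008){$\mu$};
\node[above] at (0.885,0.008){$m^*$};
\end{tikzpicture}
\caption{The functions $h$ (black) and $h^+$ (red) for $\mu=3/4$, $\gamma=1$, $k=2$.}\label{fig:h}
\end{figure}

For $r>0$, the equation $D(r)=0$ says that the graph of $\Pi$ has collinear points at $m_*$, $\mu$ and $m^*$. This is the equation by which DS define $m_*$ and $m^*$.\footnote{There is at most one positive root. For $\mu\neq1/2$, this follows from concavity and $D(0)>0$. For $\mu=1/2$, we have $D(t)=(1-\gamma)t-2t^2/k$.} The next two propositions are their Propositions 3 and 4. We write product lines without regard to the endpoints of their intervals, which concern only finitely many types.

\subsubsection{Premium market: Pruning at the bottom}

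In a premium market the pool receives zero quality, so widening it removes the lowest positive qualities.

\begin{proposition}[Premium market]\label{prop:premium}
Let $\mu\leq1/2$ and
\[
l_0=1-\mu-\gamma\mu-\frac{(4\mu-1)^2}{2k}.
\]
The solution in Proposition~\ref{prop:pool} has the following form.
\begin{enumerate}
\item If $\mu\leq1/4$ or $l_0\geq0$, the pool is $[0,2\mu]$.
\begin{enumerate}
\item \textbf{Product line:} Types above $\max\{2\mu,1/2\}$ receive $(2\theta-1)/c$, and the others receive zero. The line is $\{0\}\cup[(4\mu-1)^+/c,1/c]$, which is the complete line $[0,1/c]$ when $\mu\leq1/4$.
\item \textbf{Downstream price:} Every type faces $v_H$.
\end{enumerate}
\item If $\mu\geq1/4$ and $l_0\leq0$, then $D(r)=0$ and $m^*\geq1/2$.
\begin{enumerate}
\item \textbf{Product line:} Types above $m^*$ receive $(2\theta-1)/c$, and the others receive zero. The line is $\{0\}\cup[(2m^*-1)/c,1/c]$.
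\item \textbf{Downstream price:} Types below $m_*$ face $v_L$, and the others face $v_H$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\subsubsection{Mass market: Pruning in the middle or at the top}

In a mass market the pool receives one intermediate quality, which replaces the qualities on either side of it.

\begin{proposition}[Mass market]\label{prop:mass}
Let $\mu\geq1/2$ and
\[
l_1=(1-\mu)(1-\gamma)+\frac{(2\mu-1)^2}{k}-\frac1{2k},\qquad
l_2=1-\gamma-\frac{4(1-\mu)}{k}.
\]
Let $l=l_1$ if $\mu\leq3/4$ and $l=l_2$ otherwise; the two have the same sign at $\mu=3/4$. The solution in Proposition~\ref{prop:pool} has the following form.
\begin{enumerate}
\item If $l\geq0$, the pool is $[2\mu-1,1]$.
\begin{enumerate}
\item \textbf{Product line:} The line is $[0,(4\mu-3)^+/c]\cup\{(2\mu-1)/c\}$. It contains at most one positive quality when $\mu\leq3/4$.
\item \textbf{Downstream price:} Every type faces $v_L$.
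\end{enumerate}
\item If $l\leq0$, then $D(r)=0$.
\begin{enumerate}
\item \textbf{Product line:} The line is
\[
\Big[0,\frac{(2m_*-1)^+}{c}\Big]\cup\Big\{\frac{2\mu-1}{c}\Big\}\cup\Big[\frac{2m^*-1}{c},\frac1c\Big].
\]
\item \textbf{Downstream price:} Types above $m^*$ face $v_H$, and the others face $v_L$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\subsubsection{Implementation: A gap that covers the price increase}

Call the solution in Proposition~\ref{prop:pool} \emph{implementable} if some payments make it feasible in \eqref{eq:opt}. By Lemma~\ref{lem:transfers}, this requires quality to jump by at least $\dv$ where the downstream price rises. The next result contains Corollaries 1 and 3 of DS.

\begin{corollary}[Optimal mechanism]\label{cor:implement}
Whenever the solution in Proposition~\ref{prop:pool} is implementable, it solves \eqref{eq:opt} with the payments of Lemma~\ref{lem:transfers}, and it can be offered as a menu of quality--payment pairs. Moreover:
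\begin{enumerate}
\item It is implementable in case 1 of Proposition~\ref{prop:premium} and in case 1 of Proposition~\ref{prop:mass}.
\item In a premium market with $\mu\geq1/4$ and $l_0<0$, it is not implementable.
\item In a mass market with $l<0$, it is implementable if and only if
\begin{equation}\label{eq:test}
(1-\mu)(4\mu-2-\gamma k)+\frac1k\Big[\big(k(1-\mu)-(2\mu-1)\big)^+\Big]^2\geq0.
\end{equation}
This holds whenever $\mu\geq1/2+\gamma k/4$, and hence always when $\gamma=0$. When $\gamma=1$, it holds if and only if $\mu\geq1/2+k/4$.
\end{enumerate}
\end{corollary}

\begin{remark}[Two misprints]\label{rem:misprints}
Corollary 3 of DS prints the condition for $\gamma=1$ as $\mu\leq1/2+k/4$, whereas its proof arrives at $\mu\geq1/2+k/4$, as we do. The printed direction fails for $v_H=1$, $v_L=3/4$ and $c=2$. There $r=(\sqrt5-1)/8$, and the quality jump $2r/c$ falls short of $\dv=1/4$. Also, in case 1 of their Proposition 4, the printed upper endpoint of the low-quality interval is never positive. Their proof and figure give the endpoint $(4\mu-3)^+/c$ stated above.
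\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The product lines of DS all come from one rule: pool the types nearest the downstream firm's indifference point for as long as doing so pays. Their shapes differ according to where the pool lies relative to the type $1/2$ and to the ends of the type space.

Quadratic costs matter mainly for the explicit formulas. For any continuous cost function on $[0,Q]$, the corresponding $\phi$ is a maximum of affine functions and so is convex. For $\mu\neq1/2$, we still have $D(0)>0$ and hence $r>0$, and the proof that one pool is optimal applies unchanged. The argument does not identify the optimal mechanism when the monotonicity of $Z$ binds.

\appendix
\section{Omitted proofs}\label{app:proofs}

\subsection{Transfers and the optimal pool}

\begin{proof}[Proof of Lemma~\ref{lem:transfers}]
The truthtelling constraints read
\[
U(\theta)\geq U(\theta')+(\theta-\theta')Z(\theta')\quad\text{for all }\theta,\theta'.
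\]
They say that the bounded function $Z$ is everywhere a subgradient of $U$. Equivalently, $Z$ is nondecreasing and $U(\theta)=U(0)+\int_0^\theta Z(y)\,dy$. By Fubini's theorem, $\E[U(\theta)]=U(0)+\E[(1-\theta)z]$. Hence
\[
\E[x]=\E[\theta z]-\E[U(\theta)]=\E[(2\theta-1)z]-U(0),
\]
and profit equals $V-U(0)\leq V$.

For the converse, monotonicity of $Z$ makes the stated payments nonnegative, and equal for types with the same $Z$. They are therefore a function of the record. They give $U(\theta)=\int_0^\theta Z(y)\,dy\geq0$, so all constraints hold and $U(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pool}]
Since $\theta$ is uniform, the proposed record has posterior mean $m^\circ=\mu$ on the pool and $m^\circ=\theta$ off it. The stated qualities and prices are those used to derive \eqref{eq:Pi}. We must show that $\E[\Pi(m)]\leq\E[\Pi(m^\circ)]$ for every record.

Suppose that $r>0$. Let $e$ be an endpoint of the pool nearest to $1/2$, and let $e'$ be the other endpoint. Let $L$ be the affine function that agrees with $\Pi$ at $\mu$ and $e$, and put $h=\Pi-L$. Then
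\[
h(\mu)=h(e)=0,\qquad h(e')=-D(r)\leq0.
\]
By \eqref{eq:interior}, the inequality is strict only if $r=R$. In that case $e'\in\{0,1\}$, and no type lies beyond $e'$. Since $h$ is convex on $[0,\mu]$ and on $[\mu,1]$, it follows that $h\leq0$ on the pool and $h\geq0$ on the rest of $[0,1]$. In particular, $h(m^\circ)=h^+(\theta)$.

The function $h^+$ is convex on each side of $\mu$ and vanishes near $\mu$, so it is convex on $[0,1]$. For any record, the conditional Jensen inequality gives
\begin{equation}\label{eq:jensen}
\E[h(m)]\leq\E[h^+(m)]\leq\E[h^+(\theta)]=\E[h(m^\circ)].
\end{equation}
Adding $\E[L(m)]=L(1/2)=\E[L(m^\circ)]$ proves the claim.

Finally, suppose that $r=0$. Then $D(0)=0$ by \eqref{eq:interior}, so $\mu=1/2$ and $D(t)=(1-\gamma)t-2t^2/k$, which forces $\gamma=1$. Thus $b\equiv0$ and $\Pi$ is convex, and Jensen's inequality applies to $\Pi$ itself.
\end{proof}

\subsection{Evaluating the pooling gain}

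\begin{proof}[Proof of Proposition~\ref{prop:premium}]
Here $R=\mu$. The affine function $b$ is nonpositive at $0$ and at $\mu$, and so on $[0,\mu]$. Formula \eqref{eq:D} becomes $D(t)=-b(\mu-t)-\phi(\mu+t)$. Hence $D(t)\geq0$ whenever $t\leq\mu$ and $\mu+t\leq1/2$. For $\mu\leq1/4$, this gives $r=R$. For $\mu\geq1/4$, it gives $m^*\geq1/2$, and we have $D(R)=-b(0)-\phi(2\mu)=l_0$. Both cases now follow from \eqref{eq:interior} and Proposition~\ref{prop:pool}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Here $R=1-\mu$ and $b(\mu)\geq0$. Substituting $\phi(y)=(2y-1)^2/(2k)-\phi(1-y)$ in \eqref{eq:D} gives
\begin{equation}\label{eq:Dmass}
D(t)=b(\mu+t)-\frac{4t^2}{k}+\phi(1-\mu+t).
\end{equation}
Therefore
\[
D(R)=(1-\mu)\,l_2+\frac{[(3-4\mu)^+]^2}{2k}.
\]
This equals $(1-\mu)l_2$ if $\mu\geq3/4$. It equals $l_1$ if $\mu\leq3/4$, because $(3-4\mu)^2-8(1-\mu)^2=2(2\mu-1)^2-1$. So $D(R)$ has the sign of $l$, and both cases follow from \eqref{eq:interior} and Proposition~\ref{prop:pool}.
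\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:implement}]
By Lemma~\ref{lem:transfers}, the solution is implementable if and only if $z=q+a\dv$ is nondecreasing in $\theta$. It then earns the largest possible $V$ and solves \eqref{eq:opt}. Quality is nondecreasing, so only a change in the downstream price can violate monotonicity.

In part 1, the price is constant. In part 2, we have $m_*>0$, and $z$ falls from $\dv$ to $0$ at $m_*$. In part 3, the price changes only at $m^*<1$, where $z$ jumps by $2r/c-\dv$. Monotonicity thus means $r\geq t_0$, where $t_0=k(1-\mu)/2$. By \eqref{eq:interior}, this is equivalent to $D(t_0)\geq0$. Since $b$ has slope $2(1-\mu)-\gamma$ and $4t_0^2/k=2(1-\mu)t_0$, formula \eqref{eq:Dmass} gives
\[
D(t_0)=b(\mu)-\gamma t_0+\phi(1-\mu+t_0),
\]
which is half the left side of \eqref{eq:test}.

If $\mu\geq1/2+\gamma k/4$, both terms in \eqref{eq:test} are nonnegative. Suppose instead that $\gamma=1$ and $\delta=k/2-(2\mu-1)>0$. The first term is then $-2(1-\mu)\delta$. The positive part in the second term is at most $k(1-\mu)$ and at most $\delta$, so that term is at most $(1-\mu)\delta$. Hence \eqref{eq:test} fails.

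Finally, in parts 1 and 3 the downstream price is a function of quality: it is either constant, or low exactly when $q\leq(2\mu-1)/c$. This pricing rule is optimal at every record, so it remains optimal if the downstream firm sees only $(q,x)$. The menu of pairs $(q,x)$ therefore yields the same outcome.
\end{proof}

\subsection{Uniqueness}

DS verify the optimality of the allocations they describe, and the proofs above do the same. We add that the allocation is essentially unique. Nothing above depends on this.

\begin{observation}
If $\mu\neq1/2$, every solution to the relaxed program assigns the qualities and downstream prices of Proposition~\ref{prop:pool} almost surely.
\end{observation}

\begin{proof}
Here $r>0$. Any solution chooses $q$ and $a$ as in the derivation of \eqref{eq:Pi} and attains equality in \eqref{eq:jensen}. So, almost surely, $h(m)\geq0$ and the continuous function $h^+$ is affine on the convex hull of the posterior's support.

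On $[m_*,\mu]$, the function $h$ is convex and nonpositive. It is not identically zero, since it jumps at $\mu$ if $\mu<1/2$ and is strictly convex near $\mu$ if $\mu>1/2$. Hence $h<0$ on $(m_*,\mu)$, and $h^+$ has a kink at $m_*$ if $m_*>0$. Likewise, $h<0$ on $(\mu,m^*)$ if $m^*>1/2$. Moreover, $h^+$ is strictly convex on intervals that lie above $1/2$ and outside the pool. Almost every posterior is therefore degenerate or supported in one of
\[
A=[0,\min\{m_*,1/2\}],\qquad B=[m_*,\max\{m^*,1/2\}].
\]
Up to a null set, types outside $A\cup B$ are revealed, and a type in $A$ or $B$ has its posterior mean in the interior of the same interval. On $A$, this gives $q=0$ and $a=1$. On $B$, the condition $h(m)\geq0$ gives $m=\mu$ if $m^*>1/2$. If $m^*\leq1/2$, it gives $m\in[\mu,1/2]$, so $q=0$ and $a=0$. In every case the allocation is that of Proposition~\ref{prop:pool}.
\end{proof}

\begin{thebibliography}{7}

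\bibitem[Arieli et~al.(2023)]{arieli}
\textsc{Arieli, I., Y.~Babichenko, R.~Smorodinsky, and T.~Yamashita} (2023): ``Optimal persuasion via bi-pooling,'' \emph{Theoretical Economics}, 18, 15--36.

\bibitem[Doval and Skreta(2021)]{ds}
\textsc{Doval, L. and V.~Skreta} (2021): ``Purchase history and product personalization,'' arXiv:2103.11504. Statement numbers refer to the revised version with upstream and downstream firms.

\bibitem[Dworczak and Martini(2019)]{dm}
\textsc{Dworczak, P. and G.~Martini} (2019): ``The simple economics of optimal persuasion,'' \emph{Journal of Political Economy}, 127, 1993--2048.

\bibitem[Kolotilin(2018)]{kolotilin}
\textsc{Kolotilin, A.} (2018): ``Optimal information disclosure: A linear programming approach,'' \emph{Theoretical Economics}, 13, 607--635.

\bibitem[Mussa and Rosen(1978)]{mr}
\textsc{Mussa, M. and S.~Rosen} (1978): ``Monopoly and product quality,'' \emph{Journal of Economic Theory}, 18, 301--317.

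\bibitem[Myerson(1981)]{myerson}
\textsc{Myerson, R.~B.} (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[Sinchaisri and Wang(2026)]{sw}
\textsc{Sinchaisri, W.~P. and Z.~Wang} (2026): ``Designing AI-mediated communication in teams,'' arXiv:2611.04686.

\end{thebibliography}

\end{document}
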